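\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}

\title{Hyperelliptic Jacobians and curves of low genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a very general point of an arbitrary subvariety of dimension $d\ge g+3$ of the moduli space of hyperelliptic curves of genus $g$. We prove that every smooth curve other than $C$ with a non-constant map to $JC$ has genus at least $d-1$. The bound is attained for every $d$, and the statement fails for $d=g+2$. Under the same hypothesis, no power of $JC$ is isogenous to the Jacobian of a curve other than $C$. These results extend theorems of Naranjo--Pirola and of de Gaay Fortman--Schreieder on the very general hyperelliptic curve. Both rest on a vanishing theorem for normal functions on subvarieties of the hyperelliptic locus.
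\end{abstract}

\maketitle

\section{Introduction}

The Jacobian of a hyperelliptic curve $C$ of genus $g$ contains many curves of small genus. Besides the multiples of the Abel--Jacobi curve, there are the preimages of lines under the map $C^{(2)}\to (\PP^1)^{(2)}=\PP^2$. A suitable line always gives a curve of genus $2g-2$, and one can lower the genus further, at the price of one modulus for each unit. The process ends with the curves of Mestre (see \cite{Me}), which depend on $g+1$ moduli and whose Jacobians are isogenous to other hyperelliptic Jacobians. Our purpose is to show that this price always has to be paid.

Bardelli and Pirola proved in \cite{BP} that a very general Jacobian of dimension $g\ge 4$ is isogenous to no other Jacobian. This was extended to subvarieties of small codimension of $\mathcal M_g$ in \cite{MNP}, and Marcucci showed in \cite{Ma} that a very general Jacobian contains no curve of genus strictly between $g$ and $2g-2$. These results do not apply to the hyperelliptic locus $\mathcal H_g$. For a very general $C\in \mathcal H_g$ with $g\ge 4$, the theorem of Naranjo and Pirola \cite[Theorem 1.1]{NP} says that the only isogenies $JD\to JC$ are the multiplications by integers, with $D=C$. De Gaay Fortman and Schreieder filled a gap in the proof and extended the statement to the powers of $JC$ (see \cite[Theorem 1.1]{dGFS}). We replace isogenies by arbitrary homomorphisms, and $\mathcal H_g$ by a subvariety on which only the dimension is prescribed:

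\begin{thm}\label{main}
Let $\mathcal Z\subset \mathcal H_g$ be a closed irreducible subvariety of dimension $d\ge g+3$ and let $C$ be very general in $\mathcal Z$. Let $D$ be a smooth curve of genus $h$ and let $\varphi:JD\to JC$ be a non-zero homomorphism. Then either
\[
h\ge d-1,
\]
or $D\cong C$ and $\varphi$ is the multiplication by an integer.
\end{thm}

For $g\ge 4$ the theorem of Naranjo and Pirola is the case $d=2g-1$, $h=g$. Both inequalities in Theorem \ref{main} are optimal. For each $d$ there is a subvariety on which $h=d-1$ occurs (Remark \ref{ex1}), and there is a subvariety of dimension $g+2$ on which the conclusion is false (Remark \ref{ex2}).

We draw two consequences. The first one is an exact count of moduli.

\begin{cor}\label{count}
Let $g\ge 4$ and $g<h\le 2g-2$. The largest dimension of a subvariety of $\mathcal H_g$ whose very general member has a Jacobian dominated by a Jacobian of dimension $h$ is $h+1$.
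\end{cor}

The second one is obtained by the specialization argument used in \cite{NP} for cubic threefolds and for curves of given gonality, where the whole hyperelliptic locus was needed in the closure.

\begin{cor}\label{special}
Let $\mathcal Y\subset\mathcal A_g$ be a closed irreducible subvariety containing a $(g+3)$-dimensional family of hyperelliptic Jacobians. If a very general $A\in \mathcal Y$ is isogenous to a Jacobian $JD$, then $A\cong JD$ as principally polarized abelian varieties.
\end{cor}

The same method applies to powers, and extends the hyperelliptic case of \cite[Theorem 1.1]{dGFS} to the optimal range of dimensions:

\begin{thm}\label{powers}
Let $\mathcal Z$ and $C$ be as in Theorem \ref{main}. If $(JC)^k$ is isogenous to $JD_1\times\dots\times JD_r$, where the $D_i$ are smooth curves of positive genus, then $r=k$ and $D_i\cong C$ for all $i$.
\end{thm}

The proofs in \cite{BP,Ma,dGFS}, and that of \cite[Theorem 1.1]{NP}, use degenerations to nodal curves. We have no control on the boundary of $\mathcal Z$, so we argue infinitesimally, with the adjoint forms of Collino and Pirola \cite{CP}. These also appear in \cite[Section 3]{NP}, where they vanish because the dominating curve is hyperelliptic. Here $D$ is arbitrary, and we follow an idea of Pirola \cite{Pi}, who used the vanishing of an Abel--Jacobi invariant to control the adjoint forms of curves on a general abelian variety.

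The vanishing that we need is the following. Put $H=H_1(C,\Z)$ and let $\theta\in H\otimes H$ be the symplectic tensor. Let $\sigma$ be the cyclic permutation $v_1\otimes v_2\otimes v_3\mapsto v_3\otimes v_1\otimes v_2$, and set
\[
\Theta=\theta\otimes H+\sigma(\theta\otimes H)+\sigma^2(\theta\otimes H),\qquad \mathbb H=(H^{\otimes 3}/\Theta)/\text{torsion}.
\]

\begin{thm}\label{nf}
Consider a family of hyperelliptic curves of genus $g$ over a smooth irreducible quasi-projective variety $U$, such that $U\to\mathcal H_g$ is generically finite onto its image and $\dim U\ge g+3$. Then every admissible normal function on $U$ with values in the intermediate Jacobians $J(\mathbb H)$ is torsion.
\end{thm}

In particular, for $C$ as in Theorem \ref{main}, every homologically trivial $1$-cycle on $JC$ has torsion image in the primitive intermediate Jacobian. As in the theorem of Green and Voisin on hypersurfaces (see \cite{Gr}), the proof combines a Koszul computation with a monodromy argument. The difference is that here the differential equations satisfied by a normal function have local solutions which are not periods. We determine all of them. They are iterated integrals between Weierstrass points, related to Collino's higher cycle \cite{Col}, and we separate them by means of Dehn twists, in the spirit of \cite{Co,LW}.

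We do not classify the families for which $h=d-1$. Nor do we determine the least genus of a curve whose Jacobian dominates $(JC)^k$ when $k\ge 2$.

Theorem \ref{nf} is proved in section 2. Section 3 contains the proof of Theorem \ref{main}, the examples and the two corollaries, and section 4 the proof of Theorem \ref{powers}.

All varieties are complex, smooth curves are projective and connected, and $g\ge 4$. The letter $C$ is reserved for hyperelliptic curves. ``Very general'' means outside a countable union of proper closed subvarieties. We shall often use the following theorem of Ciliberto, van der Geer and Teixidor i Bigas \cite{CGT}: if $C$ is very general in an irreducible subvariety of $\mathcal H_g$ of dimension greater than $g$, then $\End(JC)=\Z$. In particular $JC$ is simple.

\section{Normal functions on families of hyperelliptic curves}

In this section we prove Theorem \ref{nf}. Fix three distinct numbers $a_0,a_1,a_2$ and let $M\subset \mathcal M_{0,2g+2}$ be the open set of the $(a_3,\dots,a_{2g+1})\in\C^{2g-1}$ such that all the $a_i$ are distinct. It carries the family $\mathcal C\to M$ of the curves
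\[
C:\quad y^2=\prod_{i=0}^{2g+1}(t-a_i),
\]
with Weierstrass sections $x_0,\dots,x_{2g+1}$ and hyperelliptic involution $\iota$. For a suitable choice of $a_0,a_1,a_2$, the open image of $M$ in $\mathcal H_g$ contains any given point.

Let $R_m$ be the space of polynomials in $t$ of degree at most $m$, and let $e_p\in R_m^*$ be the evaluation at $p\in \C$. We identify $W=H^0(C,\omega_C)$ with $R_{g-1}$ by $w\mapsto w\,dt/y$, and we write $W(-p)=\ker e_p$. The tangent space of $M$ is dual to the space of invariant quadratic differentials, so it is
\[
T=R_{2g-2}^*.
\]
The cup-product $\xi\cdot w\in H^1(C,\OO_C)=W^*$ of $\xi\in T$ and $w\in W$ is the form $w'\mapsto\xi(ww')$. Thus $\xi\cdot W=0$ only if $\xi=0$, and $e_p\cdot W(-p)=0$. Moving only the branch point $a_i$, $0\le i\le 2g+1$, gives a non-zero multiple of $e_{a_i}$.

Let $\Sigma\subset T\otimes W^{\otimes 3}$ be the sum of the subspaces $e_p\otimes W(-p)^{\otimes 3}$. For a subspace $T'\subset T$ we put $\Sigma(T')=\Sigma\cap(T'\otimes W^{\otimes 3})$ and we consider the graded module
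\[
G(T')=(\Sym T'\otimes W^{\otimes 3})/(\Sym T'\cdot \Sigma(T')).
\]

\begin{lem}\label{koszul}
\begin{enumerate}
\item[(a)] Any $2g+2$ of the subspaces $e_p\otimes W(-p)^{\otimes 3}$ span $\Sigma$.
\item[(b)] $\dim_\C G(T)=2g(2g+1)(2g+2)$.
\item[(c)] If $\dim T'\ge g+3$, the natural map $G(T')\to G(T)$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
We work on $(\PP^1)^3$, with coordinates $t_1,t_2,t_3$, and we write $\OO(m)=\OO(m,m,m)$. Then $W^{\otimes 3}=H^0(\OO(g-1))$. The multiplication by $\prod_j(t-t_j)$ embeds $R_{2g-2}\otimes\OO$ as a subbundle of $R_{2g+1}\otimes \OO(1)$. Dualizing we get
\begin{equation}\label{K}
0\lra K\lra R_{2g+1}^*\otimes\OO(-1)\lra T\otimes \OO\lra 0.
\end{equation}
The induced map $R_{2g+1}^*\otimes H^0(\OO(g-2))\to T\otimes W^{\otimes 3}$ sends $e_p\otimes u$ to $e_p\otimes u\prod_j(p-t_j)$. Its image is therefore $\Sigma$, and (a) follows because any $2g+2$ evaluations form a basis of $R_{2g+1}^*$.

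Multiplying by one factor $t-t_j$ at a time, we see that $K$ has a filtration with quotients
\[
\OO(-2g-2,-1,-1),\qquad \OO(0,-2g-1,-1),\qquad \OO(0,0,-2g).
\]
Hence $(\wedge^mK)(g-1)$ is filtered by line bundles whose multidegrees have exactly $m$ negative entries. By the K\"unneth formula it has cohomology only in degree $m$, of dimension
\[
\begin{array}{ll}
g^3&\text{for } m=0,\\
(g+2)(g-1)^2+g(g+1)(g-1)+g^3&\text{for } m=1,\\
(g+2)^2(g-2)+(g+2)(g-1)(g+1)+g(g+1)^2&\text{for } m=2,\\
(g+2)^3&\text{for } m=3.
\end{array}
\]
These numbers add up to $2g(2g+1)(2g+2)$.

For each $m\ge 0$ the sequence (\ref{K}) gives an exact Koszul complex
\[
0\lra(\wedge^mK)(g-1)\lra\mathcal K_{m}\lra\cdots\lra\mathcal K_{0}\lra 0,
\]
where $\mathcal K_j=\wedge^jR_{2g+1}^*\otimes \Sym^{m-j}T\otimes\OO(g-1-j)$. The only higher cohomology of these terms is $H^3(\mathcal K_j)$ for $j\ge g+1$. So, for $j\le g-4$, the hypercohomology spectral sequence identifies the $j$-th homology of $H^0(\mathcal K_\bullet)$ with $H^{m-j}((\wedge^mK)(g-1))$. For $j=0$ this proves (b). For $1\le j\le g-4$ the homology vanishes. Summing over $m$, we obtain the terms of index $0,\dots,g-3$ of a free resolution of $G=G(T)$ over $\Sym T$, the $j$-th one being generated in degree $j$.

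Write $\mathcal T_j(T')=\Tor_j^{\Sym T'}(G,\C)$. We have just seen that $\mathcal T_j(T)$ is concentrated in degree $j$ for $j\le g-3$. If $T''\subset T'$ is a hyperplane and $\xi\in T'\setminus T''$, the Koszul complexes give exact sequences
\[
\mathcal T_{j+1}(T')_{m+1}\lra \mathcal T_j(T'')_m\stackrel{\xi}{\lra}\mathcal T_j(T'')_{m+1}.
\]
Suppose that $\mathcal T_{j+1}(T')$ is concentrated in degree $j+1$. Then $\xi$ acts injectively on $\mathcal T_j(T'')$ in all degrees $m>j$. Since $G$ is finite dimensional, $\mathcal T_j(T'')$ must be concentrated in degree $j$. By induction, if $T'$ has codimension at most $g-4$, then $\mathcal T_0(T')$ and $\mathcal T_1(T')$ are concentrated in degrees $0$ and $1$ respectively. So $G$ is generated over $\Sym T'$ by $W^{\otimes3}$, with relations generated in degree $1$. This is (c).
\end{proof}

Let $U\to M$ be an immersion of complex manifolds, and let $\mathcal W$ be the Hodge bundle on $U$. If $\sum\xi_i\otimes\Omega_i$ is a local section of $T_U\otimes\mathcal W^{\otimes3}$ with values in $\Sigma$, then the Gauss--Manin derivative $\sum\nabla_{\xi_i}\Omega_i$ is again a section of $\mathcal W^{\otimes3}$. We call a local holomorphic section $\psi$ of $(\mathcal W^*)^{\otimes 3}$ a \emph{solution} if
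\begin{equation}\label{eq}
\sum\xi_i\bigl(\psi(\Omega_i)\bigr)=\psi\Bigl(\sum\nabla_{\xi_i}\Omega_i\Bigr)
\end{equation}
for all such sections. The difference of the two sides at a point depends only on the value of $\sum\xi_i\otimes\Omega_i$ at that point. A flat section of $H_\C^{\otimes k}$ defines by integration a section of $(\mathcal W^*)^{\otimes k}$, which we call a \emph{period}. For $k=3$ the periods are solutions, and those coming from $\Theta$ are zero by Riemann's bilinear relations.

\begin{prop}\label{solutions}
If $\dim U\ge g+3$, the sheaf $\mathbb S_U$ of solutions is a local system, and there is an exact sequence of local systems
\[
0\lra\mathbb H_\C\lra \mathbb S_U\lra H_\C^{\oplus(6g+5)}\lra 0
\]
in which the first map is given by the periods.
\end{prop}

\begin{proof}
\textbf{Step 1:} \emph{Reduction to $U=M$.} By Lemma \ref{koszul}(c) the spaces $\Sigma(T_uU)$ have constant dimension, so they form a vector bundle. Suppose that a solution vanishes at $u$ with order exactly $m$. Its leading term is a linear form on $\Sym^mT_uU\otimes W^{\otimes 3}$, and by (\ref{eq}) it factors through $G(T_uU)_m$. Hence the stalks of $\mathbb S_U$ have dimension at most $2g(2g+1)(2g+2)$. This applies also to $U=M$.

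A solution on $M$ restricts to a solution on $U$. Since $G(T_uU)\to G(T)$ is surjective, a non-zero leading term stays non-zero, so the restriction is injective on stalks. Now
\[
\dim\mathbb H_\C+2g(6g+5)=(8g^3-6g)+2g(6g+5)=2g(2g+1)(2g+2).
\]
It is therefore enough to show that $\mathbb H_\C\to\mathbb S_M$ is injective and to construct an injective map of sheaves $H_\C^{\oplus(6g+5)}\to\mathbb S_M/\mathbb H_\C$.

The monodromy group of $M$ is Zariski dense in $Sp(H_\C)$ (see \cite{AC}). The translates of $W^{\otimes3}$ under the symplectic group span the space of traceless tensors, which is the annihilator of $\Theta$, since $W^{\otimes 3}$ contains all its highest weight vectors (see \cite[\S17.3]{FH}). By analytic continuation, a flat section of $H_\C^{\otimes 3}$ with zero period lies in $\Theta_\C$. This is the first assertion.

\medskip
\textbf{Step 2:} \emph{Iterated integrals.} Let $\gamma$ be a path on $C$ whose ends are Weierstrass points. The iterated integrals
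\[
I_k(\gamma)(w_1\otimes\dots\otimes w_k)=\int_\gamma w_1\cdots w_k
\]
depend only on the homotopy class of $\gamma$, and define local holomorphic sections of $(\mathcal W^*)^{\otimes k}$. We claim that every tensor product of such sections of total degree $3$, with the three places permuted in any way, is a solution.

By Lemma \ref{koszul}(a) it suffices to check (\ref{eq}) when only $a_i$ moves and $\Omega=w_1\otimes w_2\otimes w_3$, where $w_j=(t-a_i)u_j\,dt/y$ and the $u_j\in R_{g-2}$ are constant. Then $\partial w_j/\partial a_i=-\frac12u_j\,dt/y$ is holomorphic and represents the Gauss--Manin derivative. Moreover $w_j/dt$ vanishes at $t=a_i$, so a moving end of a path contributes no boundary term. Thus (\ref{eq}) is just differentiation under the integral sign.

In the tensor algebra of $\mathcal W^*$, truncated above degree $3$, the element $I=1+I_1+I_2+I_3$ satisfies $I(\gamma\gamma')=I(\gamma)I(\gamma')$. Write $\log I=L_1+L_2+L_3$. We have $L_k(\iota\gamma)=(-1)^kL_k(\gamma)$. Hence $L_1(\gamma)$ is always a period, being one half of $L_1$ of the loop $\gamma(\iota\gamma)^{-1}$.

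By the Campbell--Hausdorff formula, $L_2$ modulo periods is additive on $\pi_1(C,x_0)$, so it factors through $H$. It is invariant under $\iota$, which acts on $H$ by $-1$. Therefore $L_2$ of any loop is a period. Using the Campbell--Hausdorff formula again we deduce two facts:
\begin{itemize}
\item if $\gamma_j$ is a path from $x_0$ to $x_j$, then $\kappa_j=L_2(\gamma_j)$ is independent of the path modulo periods;
\item $L_3$ modulo periods is additive on $\pi_1(C,x_0)$, so it induces a linear map $L_3:H_\C\to\mathbb S_M/\mathbb H_\C$.
\end{itemize}
We obtain a well-defined map of sheaves $\Phi:H_\C^{\oplus(6g+5)}\to\mathbb S_M/\mathbb H_\C$,
\[
\Phi\bigl((v_{jr}),u_0,u_1\bigr)=\sum_{j=1}^{2g+1}\sum_{r=0}^2\sigma^r(\kappa_j\otimes v_{jr})+L_3(u_0)+\sigma L_3(u_1).
\]

\medskip
\textbf{Step 3:} \emph{$\Phi$ is injective.} Let $A\subset\{1,\dots,2g+1\}$ have three elements, and let $\Delta\subset\PP^1$ be a topological disc containing exactly the branch points $a_j$ with $j\in A$. Its preimage in $C$ is a torus with one boundary circle $\beta$. This gives decompositions $H_\C=H_\Delta\oplus H'$ and $\theta=\theta_\Delta+\theta'$, with $\dim H_\Delta=2$. Let $\pi_\Delta$ be the projection onto $H_\Delta$.

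Some non-zero power $\tau$ of the Dehn twist along $\beta$ is a monodromy transformation of $\mathcal C\to M$. It acts trivially on $H$ and fixes the paths outside the torus. For some $\varepsilon\ne0$, it multiplies by $\beta^\varepsilon$ a path which enters the torus once, and it conjugates by $\beta^\varepsilon$ the loops coming from the torus. As $\beta$ is a commutator, with $L_1(\beta)=0$ and $L_2(\beta)=\theta_\Delta$, we find that $(\tau-1)\kappa_j$ is $\varepsilon\theta_\Delta$ for $j\in A$ and zero otherwise, and that
\[
(\tau-1)L_3(u)=\varepsilon[\theta_\Delta,\pi_\Delta u]=\varepsilon(1-\sigma)(\theta_\Delta\otimes\pi_\Delta u).
\]
Take an element of $\ker\Phi$, continue the corresponding relation analytically and apply $\tau-1$. By Step 1 we get an equality in $H_\C^{\otimes3}$
\[
\sum_{r=0}^2\sigma^r(\theta_\Delta\otimes z_r)=\sum_{r=0}^2\sigma^r(\theta\otimes z'_r)
\]
for some $z'_r\in H_\C$, where
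\[
z_r=\sum_{j\in A}v_{jr}+\pi_\Delta u'_r,\qquad (u'_0,u'_1,u'_2)=(u_0,\,u_1-u_0,\,-u_1).
\]
The components with at least two factors in $H'$ give $\sum\sigma^r(\theta'\otimes z'_r)=0$. Since $\dim H'\ge 4$, this forces $z'_r=0$. The components with one factor in $H'$ then give $z_r\in H_\Delta$, and the component in $H_\Delta^{\otimes 3}$ gives $z_0=z_1=z_2$.

Fix $A$ and let $\Delta$ vary. The subspaces $\bigcap H_\Delta$ and $\bigcap \ker\pi_\Delta$ are proper and stable under monodromy, hence zero. So $\sum_{j\in A}v_{jr}=0$ for every $A$, and all the $v_{jr}$ vanish. The three vectors $\pi_\Delta u'_r$ are then equal and have sum zero. Hence they vanish for every $\Delta$, and $u_0=u_1=0$.
\end{proof}

We shall use the theorem of the fixed part: the monodromy invariants of an admissible variation of mixed Hodge structure on a smooth quasi-projective variety form a constant subvariation (see \cite{SZ}). An admissible normal function is an extension of $\Z$ in the category of these variations, and the normal function of a family of homologically trivial algebraic cycles is admissible (see \cite{Sa}).

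\begin{proof}[Proof of Theorem \ref{nf}]
After shrinking $U$ and making a finite base change, we can assume that the family is induced by an immersion $U\to M$.

Neither $H_\C$ nor $\mathbb H_\C$ has non-zero invariants on $U$. For $H_\C$ this holds because the very general Jacobian is simple and the family is not isotrivial. If $\mathbb H_\C$ had invariants then, by the theorem of the fixed part and complex conjugation, it would have a non-zero flat section of pure Hodge type not dual to the type $(3,0)$. Its period would vanish, against Proposition \ref{solutions}.

Let $\nu$ be an admissible normal function. Its local liftings $\nu_\alpha$ are linear forms on $F^2\mathbb H_\C^*$, which contains $F^3\mathbb H_\C^*=W^{\otimes 3}$. By Griffiths transversality the restrictions $\psi_\alpha$ of the $\nu_\alpha$ to $\mathcal W^{\otimes 3}$ are solutions. They differ by periods, so they define a global section of $\mathbb S_U/\mathbb H_\C\cong H_\C^{\oplus(6g+5)}$, which must be zero. Therefore each $\psi_\alpha$ is the period of a unique flat section of $\mathbb H_\C$. It follows that the cocycle $\nu_\alpha-\nu_{\alpha'}$ is zero in $H^1(U,\mathbb H_\C)$, and hence in $H^1(U,\mathbb H_\Q)$.

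Let $0\to\mathbb H(-1)\to\mathbb E\to\Z\to0$ be the extension defined by $\nu$. We have shown that it splits rationally as a sequence of local systems. Thus $H^0(U,\mathbb E_\Q)\to\Q$ is bijective. By the theorem of the fixed part the extension splits rationally as a sequence of variations, that is, $\nu$ is torsion.
\end{proof}

\section{Jacobians dominating hyperelliptic Jacobians and applications}

We now prove Theorem \ref{main} and its corollaries. The set-up is common to Theorems \ref{main} and \ref{powers}, so we allow maps to a power of $JC$.

\begin{rem}\label{construction}
For fixed $h$ and $k$, the curves $C\in\mathcal Z$ for which there are a curve $D\not\cong C$ of genus $h$ and a surjective homomorphism $JD\to(JC)^k$ form a countable union of constructible sets. Suppose that one of these sets is dense. As in \cite[Remark 2.1]{NP}, we then find a smooth irreducible quasi-projective variety $U$ of dimension $d$, an immersion $U\to M$ dominating $\mathcal Z$, a family of curves $\mathcal D\to U$ and a map over $U$
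\[
f=(f_1,\dots,f_k):\mathcal D\lra(\mathcal{JC})^k,
\]
such that on every fibre $D\not\cong C$ and the induced homomorphism $(\varphi_1,\dots,\varphi_k):JD\to(JC)^k$ is surjective.
\end{rem}

In what follows $f$ is any family of this kind with $d\ge g+3$, except that we do not require $D\not\cong C$. We put
\[
c=2g-1-d,\qquad n=g-c-1=d-g\ge 3 .
\]
Fix $u\in U$, with fibres $C$ and $D$. We identify $W\otimes\C^k$ with its pull-back to $H^0(D,\omega_D)$, and we denote by $N$ its orthogonal complement for the Hodge inner product, so $\dim N=h-kg$. The endomorphisms $\varphi_i\circ\varphi_j^t$ of $JC$ are integers at a very general point, hence at every point. Therefore the inner product induced on $W\otimes\C^k$ is the tensor product of that of $W$ with an inner product on $\C^k$.

Let $0\ne\xi\in T_uU\subset T$. Restrict $\mathcal D$ to a disc with coordinate $\epsilon$ and tangent vector $\xi$ at the origin. The cotangent bundle of this surface, restricted to $D$, is an extension
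\[
0\lra\OO_D\stackrel{d\epsilon}{\lra}E_\xi\lra\omega_D\lra0 .
\]
A holomorphic form lifts to $E_\xi$ if and only if its cup-product with the Kodaira--Spencer class is zero. The wedge of two liftings is a section of $\det E_\xi=\omega_D$, the \emph{adjoint form} of \cite{CP}. We fix the sign so that $d\epsilon\wedge s$ is the image of $s$ in $\omega_D$.

\begin{lem}\label{adjoint}
Let $V\subset W$ satisfy $\xi\cdot V=0$. Then the forms of $V\otimes\C^k$ lift to $E_\xi$, and the wedge of any two liftings belongs to $(V\otimes\C^k)\oplus N$.
\end{lem}

\begin{proof}
We recall the computation of \cite{CP} in the form that we need. Over the disc write the fibres of $(\mathcal{JC})^k$ as $\C^{kg}/(\Z^{kg}+Z(\epsilon)\Z^{kg})$, and write the coordinates as $z=z'+Z(\epsilon)z''$ with $z',z''$ real. Each cohomology class $\alpha$ of the central fibre extends to a closed form $\hat\alpha$ with constant coefficients in $dz',dz''$. If $\omega=d\zeta$, with $\zeta$ a linear function of $z$, then along the central fibre
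\[
\hat\omega=d\zeta-\zeta\bigl(Z'(0)z''\bigr)\,d\epsilon .
\]
For $\omega\in V\otimes\C^k$ the last term is zero. So $f^*\hat\omega=f^*d\zeta$ is, along $D$, a holomorphic section of $E_\xi$ which lifts $\omega$. Changing the liftings changes a wedge by an element of $V\otimes\C^k$, so we can use these.

Let $\Xi_\epsilon$ be a smooth family of $3$-chains with boundary $f_*D_\epsilon-(-f)_*D_\epsilon$. The linear form $\alpha\mapsto\int_{\Xi_\epsilon}\hat\alpha$ is a lifting to real homology of the normal function of this cycle. Take $w_1,w_2\in V$, $w_3\in V^\perp$ and
\[
\alpha=pr_i^*w_1\wedge pr_j^*w_2\wedge pr_l^*\overline w_3 .
\]
Let $s_1,s_2$ be our liftings of $f_i^*w_1$ and $f_j^*w_2$, and let $v$ be a smooth lifting of $\partial/\partial\epsilon$ of type $(1,0)$. Since $s_1\wedge s_2$ restricts to zero as a $2$-form on $D$, Stokes' theorem gives
\[
\frac{\partial}{\partial\epsilon}\Big|_{\epsilon=0}\int_{\Xi_\epsilon}\hat\alpha=\pm2\int_Dv\,\lrcorner\, f^*\hat\alpha=\pm2\int_D(s_1\wedge s_2)\wedge\overline{f_l^*w_3},
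\]
where in the last integral $s_1\wedge s_2$ is the adjoint form.

The map $H^1(C)^{\otimes3}\to H^3((JC)^k)$ given by $pr_i^*\wedge pr_j^*\wedge pr_l^*$ is a morphism of variations of Hodge structure. So our cycle induces an admissible normal function with values in $J(\mathbb H)$. By Theorem \ref{nf} it is torsion, and its real lifting is locally constant. The tensor $w_1\otimes w_2\otimes\overline w_3$ annihilates $\Theta$, so it belongs to $\mathbb H_\C^*$ and the derivative above is zero. Hence $s_1\wedge s_2$ is orthogonal to $V^\perp\otimes\C^k$, whose orthogonal complement is $(V\otimes\C^k)\oplus N$.
\end{proof}

Let $P\subset\C$ be a set of $c+1$ points. Since $T_uU$ has codimension $c$ in $T$, it contains a non-zero linear combination $\xi$ of the $e_p$, $p\in P$. We say that $\xi$ is \emph{supported on $P$}. It kills the $n$-dimensional space $W(-P)$ of polynomials vanishing on $P$. For $k=1$ we consider the following property of $f$:
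\begin{itemize}
\item[(L)] for all $u\in U$, all $P$ and all $\xi\in T_uU$ supported on $P$, there is a line subbundle of $E_\xi$ to which all the forms of $f^*W(-P)$ lift.
\end{itemize}

\begin{lem}\label{dichotomy}
If $k=1$ and $h\le d-2$, then $f$ has property \textup{(L)}. In particular the Abel--Jacobi map $\mathcal C\to\mathcal{JC}$ over $U$ has property \textup{(L)}.
\end{lem}

\begin{proof}
Put $V=W(-P)$ and choose a linear lifting $s:V\to H^0(E_\xi)$. Let $a(w,w')$ be the component in $W$ of $s(w)\wedge s(w')$. Lemma \ref{adjoint}, applied to $\langle w,w'\rangle$, shows that $a(w,w')\in\langle w,w'\rangle$. So $a(w,\cdot)$ acts on $V/\langle w\rangle$ as a scalar $\ell(w)$. This scalar is the trace of $a(w,\cdot)$ divided by $n-1$, so it is linear in $w$, and by skew-symmetry
\[
a(w,w')=\ell(w)w'-\ell(w')w.
\]
Replacing $s(w)$ by $s(w)-\ell(w)d\epsilon$, we can assume that all the wedges $s(w)\wedge s(w')$ lie in $N$.

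Suppose that $s(V)$ generates a subsheaf $E'\subset E_\xi$ of rank $2$. Then a general $s(w)$ vanishes nowhere as a section of the vector bundle $E'$. Hence the kernel of the wedge with $s(w)$ on $H^0(E')$ is spanned by $s(w)$, and $V/\langle w\rangle$ injects in $N$. This gives $h-g\ge n-1$, that is $h\ge d-1$, a contradiction. So $s(V)$ generates a subsheaf of rank $1$.
\end{proof}

\begin{prop}\label{factor}
Assume that $k=1$ and that $f$ has property \textup{(L)}. Then, for very general $u$, there is a non-constant map $\rho:D\to C$ such that the homomorphism $\varphi:JD\to JC$ induced by $f$ is a rational multiple of $\rho_*$.
\end{prop}

\begin{proof}
Let $u\in U$ be any point. Let $B$ be the base divisor of $f^*W$ and let $\gamma:D\to\PP(W^*)$ be the map defined by this linear system. Denote by $\Gamma\subset\PP(W^*)$ the rational normal curve through the points $e_p$.

\medskip
\textbf{Claim:} $\gamma(D)=\Gamma$.

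\medskip
First, $\gamma(D)$ meets the span of the $e_p$, $p\in P$, for every $P$. The argument is that of \cite[Section 3]{NP}. If they were disjoint, the base divisor of $f^*W(-P)$ would be $B$. The liftings provided by (L) would then generate a subsheaf of $E_\xi$ mapping isomorphically onto $\omega_D(-B)$, so all of $f^*W$ would lift. As $f^*$ is an injective map of variations of Hodge structure, this would give $\xi\cdot W=0$, which is impossible.

On the other hand, a point $\lambda\in\PP(W^*)$ lies in the span of the roots of a polynomial $\Pi\in R_{c+1}$ if and only if $\lambda(\Pi R_{n-1})=0$. The number of linear conditions imposed on $\Pi$ is the rank of the $(c+2)\times n$ Hankel matrix $(\lambda(t^{i+j}))$. The $2\times2$ minors of this matrix define $\Gamma$, so the rank is at least $2$ for $\lambda\notin\Gamma$. If $\gamma(D)\ne\Gamma$, only finitely many points of $\gamma(D)$ would lie on $\Gamma$, and the span of a general $P$ would miss $\gamma(D)$. This proves the claim.

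\medskip
So on every fibre of $\mathcal D$ we have $f^*w=w(t)\eta$, where $\eta$ is the pull-back of $1\in R_{g-1}$, and $t$ now also denotes the non-constant function $f^*(t)/f^*(1)$. Near a general point of $D$ we use $(u,t)$ as coordinates on both $\mathcal D$ and $\mathcal C$, and we write
\[
\eta=b(u,t)\,dt/y.
\]
We are going to show that $b$ does not depend on $t$.

Choose $P$ disjoint from the branch points, $\xi$ supported on $P$, and $w\in W(-P)$. Write $w=d\zeta$ as in the proof of Lemma \ref{adjoint}. Over the disc, the pull-backs of $d\zeta$ to $\mathcal C$ and to $\mathcal D$ are closed forms
\[
\phi\,dt+\chi_0\,d\epsilon\qquad\text{and}\qquad b\phi\,dt+\chi\,d\epsilon,
\]
with $\phi=w(t)/y$ at $\epsilon=0$. Property (L) holds for both families. Let $dt+\mu_0d\epsilon$ and $dt+\mu\, d\epsilon$ be meromorphic sections spanning the two line subbundles. The functions $\mu_0,\mu$ do not depend on $w$, and at $\epsilon=0$ the differences $\chi_0-\mu_0\phi$ and $\chi-\mu b\phi$ are constant. Since the forms are closed, at $\epsilon=0$ we have
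\[
\partial_\epsilon\phi=\partial_t(\mu_0\phi),\qquad\partial_\epsilon(b\phi)=\partial_t(\mu b\phi),
\]
and therefore
\[
\bigl(\partial_\epsilon b+b\,\partial_t\mu_0-\partial_t(\mu b)\bigr)\phi+b(\mu_0-\mu)\,\partial_t\phi=0 .
\]
This holds for two linearly independent functions $\phi$, so both coefficients vanish. Thus $\mu=\mu_0$ and
\begin{equation}\label{b}
\partial_\xi b=\mu_0\,\partial_tb .
\end{equation}

Here $\mu_0$ is a rational function on $C$ which depends on $P$ and $\xi$. The map from the line subbundle on $C$ to $\omega_C$ can vanish only on the base locus of $W(-P)$, that is, over $P$. It does vanish somewhere, because $\xi\ne0$ and so the extension is not split. Hence $\mu_0$ has a pole over $P$, and its other poles lie over the branch points or over $\infty$. The functions $\mu_0$ attached to infinitely many disjoint sets $P$ are therefore linearly independent. But the left hand side of (\ref{b}) varies in a space of dimension at most $d$. We conclude that $\partial_tb=0$.

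Thus $b$ is a non-zero constant on $D$, and $y=b\,dt/\eta$ is a rational function on $D$ with $y^2=\prod(t-a_i)$. This defines $\rho:D\to C$ with $f^*=b\rho^*$ on $W$. The endomorphism $\varphi\circ\rho^*$ of $JC$ has differential $b\deg\rho$, so $b\in\Q$ when $\End(JC)=\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\End(JC)=\Z$, any non-zero $\varphi$ is surjective, and we only have to exclude that $h\le d-2$ and $D\not\cong C$. If this happened, Remark \ref{construction} would provide a family of such curves with $k=1$. By Lemma \ref{dichotomy} and Proposition \ref{factor}, a very general member has a non-constant map $\rho:D\to C$. As $h\le d-2\le 2g-3$, the Riemann--Hurwitz formula shows that $\rho$ is an isomorphism, a contradiction.
\end{proof}

\begin{rem}\label{ex1}
The bound $h\ge d-1$ is attained. Let $2\le m\le g-1$ and consider the curves
\[
C:\quad y^2=F(t)=F_1(t^2)F_2(t),
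\]
with $F_1,F_2$ general monic polynomials of degrees $m$ and $2g+2-2m$. (The value $m=g$ gives the curves of \cite{Me}.) An involution of $\PP^1$ is determined by two of its pairs. So, up to rescaling $t$, a curve has only finitely many such equations, and we get a subvariety of $\mathcal H_g$ of dimension $d=2g+1-m$. All the values $g+2\le d\le 2g-1$ occur.

The smooth model $X$ of the curve $y_1^2=F(t)$, $y_2^2=F(-t)$ is a $(\Z/2)^2$-covering of $\PP^1$ with $4g+4-2m$ branch points, so it has genus $2d-1$. The involution $(t,y_1,y_2)\mapsto(-t,y_2,y_1)$ has two fixed points over $0$ and two over $\infty$. Hence the quotient $D$ has genus $d-1$. The divisor $(t,y_1)+(-t,y_2)$ of $C$ is invariant under the involution, and in general it does not belong to the $g^1_2$. It defines a map $D\to JC$ which is birational onto its image.
\end{rem}

\begin{rem}\label{ex2}
The hypothesis $d\ge g+3$ is necessary. This follows from a degenerate case of the trigonal construction of Recillas \cite{Re}, used for $g=3$ by Smith \cite{Sm}. Take a general map $\PP^1\to\PP^1$ of degree $3$, choose two points in each of $g+1$ general fibres, and let $C$ be branched at these points. The pairs contained in a fibre form a smooth conic in $(\PP^1)^{(2)}$, so five pairs determine the pencil. Hence these curves have $4+(g+1)-3=g+2$ moduli.

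Consider the divisors of degree $3$ on $C$ which lift a fibre. They form a covering of $\PP^1$ of degree $8$, whose sheets we regard as the vertices of a cube. The local monodromy changes two signs at each of the $g+1$ chosen fibres, and exchanges two coordinates at each of the four branch points of the triple covering. It preserves the two inscribed tetrahedra, and acts on each of them as a double transposition and as a transposition, respectively. One tetrahedron gives a smooth covering $D\to\PP^1$ of degree $4$ with
\[
\deg\omega_D=-8+2(g+1)+4=2g-2.
\]
At a general point, the tangent direction of $D\to JC$ is a combination with non-zero coefficients of three distinct points of $\Gamma$. So no component is contracted and, since $g\ge4$, this direction is not on $\Gamma$. For very general $C$ we have $\End(JC)=\Z$. Then every component of $D$ has genus at least $g$, so $D$ is connected of genus $g$, and $JD\to JC$ is an isogeny. Finally $D\not\cong C$, because the tangent directions of a multiple of the Abel--Jacobi map lie on $\Gamma$.

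Thus Theorems \ref{main} and \ref{powers} fail for $d=g+2$. So does Theorem \ref{nf}, since the deduction of Theorem \ref{main} from it only used $n\ge2$.
\end{rem}

\begin{proof}[Proof of Corollaries \ref{count} and \ref{special}]
A subvariety as in Corollary \ref{count} of dimension at least $h+2\ge g+3$ would contradict Theorem \ref{main}, and Remark \ref{ex1} gives one of dimension $h+1$.

For Corollary \ref{special} we argue as in \cite[Section 2]{NP}. If the statement were false, there would be a family of isogenies $JD\to A$, with $JD\not\cong A$, over an irreducible base dominating $\mathcal Y$. Specialize $A$ along a disc to $JC$, with $C$ very general in the given hyperelliptic family. After a base change the isogeny extends to an isogeny $JD_0\to JC$, with $D_0$ of compact type. Since $JC$ is simple, $JD_0$ is the Jacobian of a smooth curve. By Theorem \ref{main} the limit isogeny is an integral multiple of an isomorphism of principally polarized abelian varieties. This is a property of the induced map of symplectic lattices, so it holds in the whole family, a contradiction.
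\end{proof}

\section{Jacobians isogenous to powers of hyperelliptic Jacobians}

It remains to prove Theorem \ref{powers}. The notation is that of the previous section. When $N=0$, Lemma \ref{adjoint} produces spaces of forms which contain all their adjoints, and such spaces are very special.

\begin{lem}\label{closed}
Let $S\subset H^0(D,\omega_D)$ be a subspace of dimension $m\ge3$ with base divisor $B$. Assume that the forms of $S$ lift to $E_\xi$ and that the wedge of any two liftings lies in $S$. Then either the inclusion $\omega_D(-B)\to\omega_D$ lifts to $E_\xi$, or $|S|$ maps $D$ onto a rational normal curve of degree $m-1$.
\end{lem}

\begin{proof}
Put $L=\omega_D(-B)$ and let $E'\subset E_\xi$ be the preimage of $L$, so that $\det E'=L$. Let $\omega\in S$ be general. Its divisor $\Delta$, as a section of $L$, is reduced. If $s\in H^0(E')$ is a lifting of $\omega$, then at each $x\in\Delta$ we have $s(x)=r(x)\,d\epsilon$ for some $r(x)\in\C$.

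By hypothesis the wedge with $s$ induces an endomorphism of $S/\langle\omega\rangle$. For each $x\in\Delta$, the evaluation at $x$ is an eigenvector of the transposed endomorphism, with eigenvalue $r(x)$. These eigenvectors are the points of a general hyperplane section of the image of $D$ in $\PP^{m-1}$. If the image is not a rational normal curve, there are at least $m$ such points, and any $m-1$ of them are independent by the general position theorem (see \cite[Chapter III, \S1]{ACGH}). Then the endomorphism is a scalar and $r$ is constant. The section $s-r\,d\epsilon$ of $E'$ vanishes on $\Delta$, so it defines a splitting $L\cong\OO_D(\Delta)\to E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
Since $JC$ is simple, each $JD_i$ is isogenous to a power of $JC$. By Theorem \ref{main} it is enough to show that no Jacobian is isogenous to $(JC)^k$ with $k\ge2$. Otherwise Remark \ref{construction} gives a family with $k\ge2$ and $N=0$.

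Let $u\in U$ and let $\xi\in T_uU$ be supported on $P$. Put $V=W(-P)$ and $S=V\otimes\C^k$, and let $B$ be the base divisor of $S$. For a general $\lambda\in V^*$ put $S'=\ker\lambda\otimes\C^k$. The map defined by $S'$ is the one defined by $S$, followed by the projection from $\PP(\lambda\otimes(\C^{k})^*)$. These centres of projection are pairwise disjoint and depend on $n-1\ge2$ parameters, so the general one misses the image of $D$. Hence $S'$ also has base divisor $B$, and the degree of the image of $D$ under $|S'|$ divides that of its image under $|S|$.

By Lemma \ref{adjoint}, both $S$ and $S'$ satisfy the hypotheses of Lemma \ref{closed}. If both images were rational normal curves, $k(n-1)-1$ would be a proper divisor of $kn-1$. This would give $2(k(n-1)-1)\le kn-1$, that is $k(n-2)\le1$, which is false. Therefore $\omega_D(-B)$ lifts to $E_\xi$, and all the forms of $S$ lift to one line subbundle.

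It follows that every non-zero integral combination of $f_1,\dots,f_k$ has property (L). By Proposition \ref{factor}, at a very general point of $U$ every non-zero element of $\bigoplus_i\Q\varphi_i$ is a multiple of $\rho_*$ for some non-constant map $\rho:D\to C$. By the theorem of de Franchis there are only finitely many such maps. So $\Q^k$ is a finite union of lines, which is absurd for $k\ge2$.
\end{proof}

\end{document}
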